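# Fusion of affine Temperley–Lieb modules for every $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikhlef recently argued that, when $q$ is not a root of unity, the simple quotients of reducible standard modules of the affine Temperley–Lieb category generate a semisimple ribbon category whose associator factorises. We prove this unconditionally, and we solve the corresponding problem at every root of unity. There we decompose the fusion product of any such simple quotient with any simple module, and we determine the category these quotients generate. We also classify the simple modules that have duals, and we show that the Drinfeld centre of the Temperley–Lieb category is wild at every root of unity.

## 1. Introduction

### 1.1 Setting

Fix $q^{1/2}\in\mathbb C^\times$ and put $\beta=-q-q^{-1}$. We follow the conventions of [Ik].

The affine Temperley–Lieb category $\mathsf{TL}^a$ is generated by diagrams $c_j,c_j^\dagger$ with $j\ge0$. Those with $j\ge1$ generate the ordinary category $\mathsf{TL}$. On $N\ge1$ nodes, $\Omega=c_1c_0^\dagger$ moves the first node to the last position. On zero nodes, $f=c_1c_0^\dagger$ is the non-contractible loop.

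Let $\mathcal M$ be the category of linear functors $\mathsf{TL}^a\to\mathsf{Vect}$. The fusion product $A\otimes B$ of [IM2] is generated by bilinear symbols $u\otimes v\in(A\otimes B)(L+M)$, for $u\in A(L)$ and $v\in B(M)$. The relations are
$$(g\otimes h)(u\otimes v)=gu\otimes hv\quad(g,h\text{ in }\mathsf{TL}),\qquad \Omega(u\otimes v)=c_L(\Omega u\otimes c_0^\dagger v)\quad(L\ge1).\tag{1}$$
The unit is the vacuum module $V$. By [Ik, §2.2], the braiding is
$$\sigma(u\otimes v)=c_1\cdots c_M\,(v\otimes (c_0^{\dagger})^Mu),\tag{2}$$
and $\theta=\Omega^N$ is a balancing: $\theta_{A\otimes B}=\sigma^2(\theta_A\otimes\theta_B)$. The involution $\tau$ of $\mathcal M$ changes the signs of $c_0$ and $c_0^\dagger$. It satisfies $\tau A\otimes B\cong\tau(A\otimes B)$.

A *seed of type $(k,x)$* is a nonzero $u\in A(2k)$ with $c_ju=0$ for all $j$ and $\Omega u=xu$. For $k=0$ the condition is $fu=(x+x^{-1})u$. The standard module $W_{k,x}$ is the universal module generated by such a seed. We put $W_{-k,x}=W_{k,1/x}$. We use the following results of Graham and Lehrer [GL], in the normalisation of [Ik, §3.1].

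* $\dim W_{k,x}(N)=d_k(N):=\binom N{N/2-k}$.
* $W_{k,x}$ has a unique maximal submodule. The quotients $Q_{k,x}$ are all the simple modules. For $k\ge0$, the only coincidence is $Q_{0,x}=Q_{0,1/x}$.
* $W_{k,x}$ is reducible if and only if $x=\pm q^r$ with $r\in k+\mathbb Z$ and $|r|>|k|$. In that case $W_{r,\pm q^k}$ embeds in $W_{k,x}$.

Call $Q_{k,x}$ *degenerate* if $W_{k,x}$ is reducible. Up to $\tau$, the degenerate simple modules are
$$[\lambda,\bar\lambda]=Q_{(\lambda-\bar\lambda)/2,\,-q^{(\lambda+\bar\lambda)/2}},\qquad\lambda,\bar\lambda\ge1 .$$
Let $\mathcal Q$ be the full subcategory generated by all degenerate simple modules under fusion, finite direct sums and summands.

### 1.2 Previous results

Ikhlef [Ik] proves that $\mathcal M$ is braided monoidal. His study of the modules $[\lambda,\bar\lambda]$ assumes that $q$ is not a root of unity, and it is conditional:

* the fusion rules (see also [IM1]) rest on an assumed linear independence;
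* duality rests on a computer calculation for $\lambda,\bar\lambda\le7$;
* the factorisation of the associator is inferred from examples.

Annular modules are known to be related to Drinfeld centres. Braided equivalences were obtained by Das, Ghosh and Gupta [DGG] in the unitary case, and by Jaklitsch and Yamashita [JY] in the semisimple case. Pastro and Street [PS] describe the centre of a convolution category as a module category, without assuming semisimplicity. For $q$ not a root of unity, Alqady [Al] proves that the centre of the idempotent-completed Temperley–Lieb category $\mathcal T$ is monoidally equivalent to $\mathcal T\boxtimes\mathcal T^{\rm rev}\boxtimes\operatorname{Rep}(\mathbb Z/2)$. He also describes it by equivariant sheaves for $q=\pm1$.

The remaining roots of unity include the values for dense polymers, percolation and the ADE models [IM3]. For these values I know of no earlier computation of the fusion rules. There is related work on quantum Harish-Chandra bimodules [Vu], and on the wildness of the double of the restricted quantum group [SCLJ].

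### 1.3 Results

Let $\mathcal C$ be the braided category of finite-dimensional type 1 modules for Lusztig's form of $U_q(\mathfrak{sl}_2)$. Let $L(m)$ and $T(m)$ be its simple and indecomposable tilting modules of highest weight $m$, and put $X=L(1)$. Then $\mathcal T$ is the subcategory of tilting modules. The braiding and the reverse braiding turn each $Y\in\mathcal C$ into objects $Y_+$ and $Y_-$ of the centre $\mathcal Z(\mathcal C)$.

Let $\mathcal L$ be the category of $\mathsf{TL}$-modules, with Day convolution $*$. For $Y\in\mathcal C$ with projective presentation $P_1\to P_0\to Y$, define objects of $\mathcal L$ by
$$H(Y)(N)=\operatorname{Hom}_{\mathcal C}(X^{\otimes N},Y),\qquad J(Y)=\operatorname{coker}\big(H(P_1)\to H(P_0)\big).$$

**Theorem A (all $q$).**

1. Restriction to $\mathsf{TL}$ induces a braided monoidal equivalence $\mathcal M\simeq\mathcal Z(\mathcal L)$.
2. A module has a dual if and only if it is finitely generated and projective over $\mathsf{TL}$. These modules form a category $\mathcal M^{\rm rig}\simeq\mathcal Z(\mathcal T)$.
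3. $J$ induces a fully faithful functor $\mathcal Z(\mathcal C)\to\mathcal M$ that preserves tensor products, associators and braidings. It need not preserve the unit.

**Theorem B ($q$ not a root of unity).** The assignment $L(a)\boxtimes L(b)\mapsto[a+1,b+1]$ extends to a fully faithful ribbon functor $\mathcal C\boxtimes\mathcal C^{\rm rev}\to\mathcal M$. In particular, the fusion rules, self-duality, quantum dimensions and factorised associativity matrices proposed in [Ik] hold for all labels.

Theorem A(1) is a concrete form, for the product (1), of the principle in [DGG, JY, PS]. Once the labels are matched, Theorem B also follows from Theorem A and [Al]. **The main new results are Theorems C and D.**

Let $q$ be a root of unity, and let $\ell\ge1$ be the order of $q^2$. Put
$$\begin{aligned}R(a,b)&=[a+1,\ b+1]&&(0\le a,b\le\ell-2),\\ S(a,b;n)&=[\ell(n+2)-a-1,\ b+1]&&(0\le a,b\le\ell-1,\ n\ge0).\end{aligned}$$
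Up to $\tau$, these are all the degenerate simple modules. Indeed, since $q^\ell=\pm1$, each is $[2k+j,j]$ or $\tau[2k+j,j]$ with $k\ge0$ and $1\le j\le\ell$. The other simple modules are the $W_{k,x}$ with $x\notin\pm q^{k+\mathbb Z}$.

For $0\le c,d\le2\ell-2$ and $m\ge0$, put
$$D(c,d;m)=\big(T(c)\otimes L(\ell m)\big)_+\otimes T(d)_-,\qquad J(c,d;m)=J\big(D(c,d;m)\big),$$
and let $c^\flat=\min(c,2\ell-2-c)$. Define the sets
$$\begin{aligned}a\times a'&=\{|a-a'|,\ |a-a'|+2,\ \dots,\ a+a'\},\\ a\circ a'&=\{c\in a\times a':c\le2\ell-4-a-a'\},\\ a\bullet a'&=(a\circ a')\cup\{c\in a\times a':c\ge\ell-1\}.\end{aligned}$$

**Theorem C (fusion at a root of unity).**

1. The products of degenerate simple modules are
$$R(a,b)\otimes R(a',b')\cong\bigoplus_{c\in a\circ a'}\ \bigoplus_{d\in b\circ b'}R(c,d),\qquad R(a,b)\otimes S(a',b';n)=0,$$
$$S(a,b;n)\otimes S(a',b';n')\cong\bigoplus_{c\in a\bullet a'}\ \bigoplus_{d\in b\bullet b'}\ \bigoplus_{m\in n\times n'}J(c,d;m).$$

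2. Each $J(c,d;m)$ is indecomposable, with simple top $S(c^\flat,d^\flat;m)$.
   * If $\max(c,d)\ge\ell-1$, it equals $H(D(c,d;m))$ and has a dual.
   * If $c,d\le\ell-2$ and $m\ge1$, it equals $S(c,d;m)$.
   * If $c,d\le\ell-2$ and $m=0$, there is a non-split sequence $0\to R(c,d)\to J(c,d;0)\to S(c,d;0)\to0$.

3. If $x\notin\pm q^{k+\mathbb Z}$, then $W_{k,x}\otimes R(a,b)=0$ and
$$W_{k,x}\otimes S(a,b;n)\cong\bigoplus_{s,t}W_{k+(s-t)/2,\ xq^{(s+t)/2}},$$
where $s$ and $t$ run over the weights of $L(a+\ell n)$ and $L(b)$ respectively.

4. Let $\mathcal Q_0$ and $\mathcal Q_1$ consist of the finite sums of the $\tau^\epsilon R(a,b)$ and of the $\tau^\epsilon J(c,d;m)$ respectively, with $\epsilon\in\{0,1\}$. The objects of $\mathcal Q$ are the sums $A_0\oplus A_1$ with $A_i\in\mathcal Q_i$, and $\mathcal Q_0\otimes\mathcal Q_1=0$. The category $\mathcal Q_1$ is ribbon, with unit $J(0,0;0)$. For $\ell\ge2$, the category $\mathcal Q_0$ is ribbon, with unit $R(0,0)$, and is equivalent to the centre of the semisimplification of $\mathcal T$.

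For example, at $\beta=1$ we have $\ell=3$, and
$$[2,1]\otimes[3,1]=0,\qquad[5,1]\otimes[5,1]\cong J(0,0;0),\qquad[4,1]\otimes[4,1]\cong J(0,0;0)\oplus[3,1].$$
Here $J(0,0;0)$ has socle $[1,1]$ and top $[5,1]$. A similar second unit occurs in the $c=0$ triplet model [GRW].

**Theorem D (duality at a root of unity).**

1. $Q_{k,x}$ has a dual in $\mathcal M$ if and only if $x^2=q^{2k}$ or $x^2=q^{-2k}$.
2. $\mathcal M^{\rm rig}\simeq\mathcal Z(\mathcal T)$ is wild, in the following sense. There is a wild quiver whose non-simple indecomposable representations give pairwise non-isomorphic indecomposable objects.

Thus Alqady's description of $\mathcal Z(\mathcal T)$ fails at every root of unity. Products of two non-degenerate standard modules are not treated in this paper.

## 2. Standard facts on $\mathcal C$

We use $\Delta E=E\otimes K+1\otimes E$ and $\Delta F=F\otimes1+K^{-1}\otimes F$. Let $\mathfrak u$ be the algebra generated by $E,F,K^{\pm1}$. Let $\kappa$ act by $q^{m/2}$ in weight $m$, and put $\delta=q-q^{-1}$. The module $X$ has a weight basis $v_\pm$. It is self-dual via
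$$\mathrm{coev}(1)=v_-\otimes v_+-q\,v_+\otimes v_-,\qquad\mathrm{ev}(v_+\otimes v_-)=1,\qquad\mathrm{ev}(v_-\otimes v_+)=-q^{-1}.$$
The braiding is $\check R=\mathrm{flip}\circ q^{\mathrm{wt}\otimes\mathrm{wt}/2}(1+\delta E\otimes F+\cdots)$. On $X\otimes X$ it satisfies $\check R^{\pm1}=q^{\pm1/2}+q^{\mp1/2}\,\mathrm{coev}\circ\mathrm{ev}$. We write $X^N$ for $X^{\otimes N}$.

The following facts are standard; see [APW], [AP], [Do, Ch. 3] and [STWZ].

**(U1)** The functor $\mathsf{TL}\to\mathcal C$, $N\mapsto X^N$, is fully faithful. The summands of finite sums of the $X^N$ form $\mathcal T$. A tilting module of highest weight $m$ has $T(m)$ as a summand. For tilting modules, $\dim\operatorname{Hom}$ is the inner product of characters in which the Weyl characters are orthonormal.

**(U2)** $L(m)$ and $T(m)$ are self-dual. The degree $m$ part $\nabla(m)$ of $\mathbb C\langle v_+,v_-\rangle/(v_-v_+-qv_+v_-)$ is a quotient of $T(m)$ and has socle $L(m)$.

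If $q$ is not a root of unity, put $\ell=\infty$. Then $\mathcal C=\mathcal T$ is semisimple and each $L(m)$ is simple over $\mathfrak u$. For finite $\ell$ we have the following.

**(U3)** $T(m)=\nabla(m)=L(m)$ for $m\le\ell-1$. The projectives are the sums of the $T(m)$ with $m\ge\ell-1$, and they form a tensor ideal. For $0\le a\le\ell-1$, the projective cover of $L(a+\ell n)$ is $T(\ell(n+2)-a-2)$.

**(U4)** Put $\Phi_n=L(\ell n)$. Then $\Phi_n\otimes\Phi_{n'}\cong\bigoplus_{m\in n\times n'}\Phi_m$. Moreover $L(a)\otimes\Phi_n\cong L(a+\ell n)$ for $a\le\ell-1$, and $T(c)\otimes\Phi_n\cong T(c+\ell n)$ for $\ell-1\le c\le2\ell-2$.

**(U5)** For $a,a'\le\ell-1$, one has $L(a)\otimes L(a')\cong\bigoplus_{c\in a\bullet a'}T(c)$. For $\ell\ge2$, the semisimplification $\overline{\mathcal T}$ is the quotient of $\mathcal T$ by the morphisms that factor through projectives. It is a fusion category with simple objects $L(0),\dots,L(\ell-2)$ and fusion rules $\circ$.

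**(U6)** Let $\ell\ge2$. On $\Phi_n$ one has $E=F=0$ and $K=q^{\ell n}=\pm1$. For $c\le2\ell-2$, the $\mathfrak u$-module $T(c)$ has simple top $L(c^\flat)$.

## 3. Fusion is convolution

This section proves Theorem A(1) and (2).

### 3.1 Half-braidings

The convolution $A*B$ is the $\mathsf{TL}$-module generated by the symbols $u\otimes v$, subject only to the first relation in (1). It preserves colimits in each variable. By Yoneda's lemma, $H$ identifies $\mathcal T$ monoidally with the finitely generated projective objects of $\mathcal L$. We write $X$ for $H(X)$. Then $A(N)=\operatorname{Hom}_{\mathcal L}(X^N,A)$, and diagrams act by precomposition with their transposes.

In each of $\mathcal T,\overline{\mathcal T},\mathcal C,\mathcal L$, an object of the centre is the same as an object $A$ with an isomorphism $e:X\otimes A\to A\otimes X$ satisfying
$$(1_A\otimes\mathrm{ev})\,e^{(2)}=\mathrm{ev}\otimes1_A,\qquad e^{(2)}(\mathrm{coev}\otimes1_A)=1_A\otimes\mathrm{coev},\tag{3}$$
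where $e^{(2)}=(e\otimes1)(1\otimes e)$.

Indeed, (3) says that the iterates of $e$ are natural for all $\mathsf{TL}$ diagrams, so they extend to sums and summands. In $\mathcal C$ and $\mathcal L$ they then extend uniquely to all objects, by projective presentations and right exactness of the product.

The product in the centre is given by $e_{A\otimes B}=(1\otimes e_B)(e_A\otimes1)$. We write $\gamma=e^{-1}$, and $\gamma_Y:A\otimes Y\to Y\otimes A$ for its extension, which is the braiding of the centre. For $Y_+$ and $Y_-$ we have $\gamma=\check R_{Y,X}$ and $\gamma=\check R_{X,Y}^{-1}$ respectively.

### 3.2 Rotations are half-braidings

By [IM2, Theorem 1], $\mathsf{TL}^a$ is generated by $\mathsf{TL}$ and $c_0,c_0^\dagger$, with the following relations. For $g$ in $\mathsf{TL}$,
$$c_0^\dagger g=(1_X\otimes g\otimes1_X)c_0^\dagger,\qquad c_0(1_X\otimes g\otimes1_X)=gc_0.$$
On $N$ nodes,
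$$c_0c_0^\dagger=\beta,\qquad c_0c_{N+1}^\dagger=c_1c_0^\dagger,\qquad c_0c_1^\dagger=c_{N+1}c_0^\dagger,$$
and the last two operators are mutually inverse for $N\ge1$.

It follows that extending a $\mathsf{TL}$-module $A$ to $\mathsf{TL}^a$ amounts to giving invertible operators $\Omega$ on the spaces $A(N)$, $N\ge1$, such that
$$\Omega(1_X\otimes g)=(g\otimes1_X)\Omega,\qquad\Omega^2c_1^\dagger=c_{N+1}^\dagger,\qquad c_{N+1}\Omega^2=c_1.\tag{4}$$
In the last two identities $\Omega$ acts on $N+2$ nodes.

To see this, note that (4) holds in $\mathsf{TL}^a$, as do
$$c_0^\dagger=\Omega c_1^\dagger=\Omega^{-1}c_{N+1}^\dagger,\qquad c_0=c_1\Omega^{-1}=c_{N+1}\Omega.$$
Conversely, given (4), define $c_0$ and $c_0^\dagger$ by these formulas. The five displayed relations of the presentation follow by substitution. For $N\ge1$ we also get $c_1c_0^\dagger=\Omega c_2c_1^\dagger=\Omega$ and $c_{N+1}c_0^\dagger=\Omega^{-1}c_Nc_{N+1}^\dagger=\Omega^{-1}$, as required.

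Now let $u\in A(N+1)$. Bending its first or last leg gives
$$u'=(1_X\otimes u)(\mathrm{coev}\otimes1)\in(X*A)(N),\qquad u''=(u\otimes1_X)(1\otimes\mathrm{coev})\in(A*X)(N).$$
Both operations are bijections, because $X$ is self-dual. The first identity in (4) says exactly that
$$e\,u'=(\Omega u)''\tag{5}$$
defines an isomorphism $e:X*A\to A*X$.

After two legs are bent, $e^{(2)}$ becomes $\Omega^2$. The maps $\mathrm{ev}\otimes1$, $1\otimes\mathrm{ev}$, $\mathrm{coev}\otimes1$, $1\otimes\mathrm{coev}$ become $c_1$, $c_{N+1}$, $c_1^\dagger$, $c_{N+1}^\dagger$. So the rest of (4) is (3), and $\mathcal M\simeq\mathcal Z(\mathcal L)$ as categories. The involution $\tau$ replaces $e$ by $-e$.

For $v\in A(N)$ we have $(c_1^\dagger v)'=1_X\otimes v$ and $(c_{N+1}^\dagger v)''=v\otimes1_X$. Hence
$$(c_0^\dagger v)''=e(1_X\otimes v),\qquad(c_0^\dagger v)'=\gamma(v\otimes1_X).\tag{6}$$

### 3.3 Products, braiding and duals

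Let $A,B\in\mathcal M$, and give $A*B$ the product half-braiding. For $u\in A(L)$ with $L\ge1$, equations (5) and (6) give
$$\begin{aligned}e_{A*B}(u\otimes v)'&=(1\otimes e_B)\big((\Omega u)''\otimes v\big)\\&=\big(\Omega u\otimes e_B(1_X\otimes v)\big)(1_{X^{L-1}}\otimes\mathrm{coev}\otimes1)=\big(c_L(\Omega u\otimes c_0^\dagger v)\big)''.\end{aligned}$$
So the second relation in (1) holds in $A*B$.

Let $C\in\mathcal M$. A $\mathsf{TL}$-map $\phi:A*B\to C$ is $\mathsf{TL}^a$-linear exactly when $e_C(1*\phi)=(\phi*1)e_{A*B}$. It suffices to test this on the generators $u'\otimes v=(u\otimes v)'$ of $(X*A)*B$. There it reads
$$\Omega\,\phi(u\otimes v)=c_L\,\phi(\Omega u\otimes c_0^\dagger v).$$
Thus $A*B$ has the universal property of $A\otimes B$, and $u\otimes v\mapsto u\otimes v$ is a natural isomorphism between them. The associators and unitors agree on generators.

By iterating (6), bending the first $M$ legs of $(c_0^{\dagger})^Mu$ gives $\gamma_{X^M}(u\otimes1)$. The right side of (2) is therefore $(v\otimes1_A)\gamma_{X^M}(u\otimes1)=\gamma_B(u\otimes v)$. This proves Theorem A(1).

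If $A$ has a dual in $\mathcal M$, it has one in $\mathcal L$. Then $\operatorname{Hom}_{\mathcal L}(A,-)$ is convolution with that dual followed by evaluation at $0$, so it preserves colimits. Hence $A$ is finitely generated and projective in $\mathcal L$. Conversely, such modules form $\mathcal Z(\mathcal T)$, and the centre of a rigid category is rigid [EGNO, §7.13]. This proves Theorem A(2). ∎

## 4. The functors $H$, $I$ and $J$

For $A\in\mathcal L$ and $T\in\mathcal T$, put $A(T)=\operatorname{Hom}_{\mathcal L}(H(T),A)$. This is exact in $A$.

* Call $A$ an *RSOS module* if $A(P)=0$ for every projective $P\in\mathcal C$.
* Call $A$ *covered* if it is a quotient of a direct sum of modules $H(P)$ with $P$ projective.

We apply these terms to $\mathsf{TL}^a$-modules through restriction. There is no nonzero map from a covered module to an RSOS module.

By duality, $(A*H(T))(T')\cong A(T'\otimes T^*)$, and similarly on the other side. So convolution with $H(T)$ is exact and preserves both classes. Taking $T$ projective and using right exactness gives
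$$A*B=0=B*A\qquad\text{for $A$ RSOS and $B$ covered.}\tag{7}$$

The functor $J$ is right exact and takes covered values. The natural map $J(Y)\to H(Y)$ is an isomorphism when $Y$ is projective. Its image $I(Y)$ consists of the maps $X^N\to Y$ that factor through a projective. For projective $P$ we have $J(Y)(P)=\operatorname{Hom}(P,Y)$. So the kernel $\operatorname{Ker}(Y)$ of $J(Y)\to I(Y)$ is RSOS.

**Proof of Theorem A(3).** Apply $\operatorname{Hom}(-,J(Y))$ to the presentation that defines $J(Y')$. Since $J(Y)(P)=\operatorname{Hom}(P,Y)$, this shows that $J:\mathcal C\to\mathcal L$ is fully faithful.

For tilting $T$, the natural map $H(T)*H(Y)\to H(T\otimes Y)$ is an isomorphism. It suffices to check this for $T=X$, where bending identifies both sides with $N\mapsto\operatorname{Hom}(X^{N+1},Y)$. The same holds on the other side.

A natural transformation out of a right exact functor on $\mathcal C$ is determined by, and extends uniquely from, its restriction to projectives. We therefore obtain natural isomorphisms
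$$J(Y)*J(Y')\cong J(Y\otimes Y'),\qquad H(T)*J(Y)\cong J(T\otimes Y),\qquad J(Y)*H(T)\cong J(Y\otimes T).$$
They are compatible with the associators and with $J\to H$, because this is true on projectives.

Taking $T=X$ shows that both $H$ and $J$ carry solutions of (3) to solutions of (3). They give functors $\mathcal Z(\mathcal C)\to\mathcal M$, and $J\to H$ is $\mathsf{TL}^a$-linear. The functor $J$ remains fully faithful and preserves products. Finally, $J(\gamma_Y)$ corresponds to $\gamma_{J(Y)}$ for projective $Y$ by construction, and hence for all $Y$ by naturality. So $J$ preserves braidings. ∎

Let $D,D'\in\mathcal Z(\mathcal C)$. Applying (7) to $\operatorname{Ker}(D)$ and $\operatorname{Ker}(D')$ gives the basic formula
$$I(D)\otimes I(D')\cong J(D)\otimes J(D')\cong J(D\otimes D').\tag{8}$$

**Lemma 1.** Let $D\in\mathcal Z(\mathcal C)$ and let $B\subset H(D)$ be a $\mathsf{TL}^a$-submodule. The sum $D_B$ of the images of all elements of $B$ is a subobject of $D$ in $\mathcal Z(\mathcal C)$. If $D_B=D$, then $B\supset I(D)$. In particular, if $D$ is simple, then so is $I(D)$.

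*Proof.* By (6), $e(X\otimes D_B)\subset D_B\otimes X$, and equality holds by dimension.

If $D_B=D$, finitely many $u_i\in B$ give a surjection $\bigoplus_iX^{N_i}\to D$. Any map $X^N\to D$ that factors through a projective lifts along this surjection. By (U1), it then lies in the $\mathsf{TL}$-module generated by the $u_i$.

Finally, $I(D)\ne0$ when $D\neq0$, because $\mathcal C$ has enough projectives. ∎

## 5. Simple objects and their labels

On $Y_+\otimes Y'_-$, write $\gamma(w\otimes v_j)=\sum_iv_i\otimes\gamma_{ij}w$ with $i,j\in\{+,-\}$. Since $E^2=F^2=0$ on $X$, the formula for $\check R$ gives
$$(\gamma_{ij})=\begin{pmatrix}\kappa&0\\\delta\kappa^{-1}E&\kappa^{-1}\end{pmatrix}_{Y}\begin{pmatrix}\kappa^{-1}&-\delta F\kappa\\0&\kappa\end{pmatrix}_{Y'}=\begin{pmatrix}\kappa\otimes\kappa^{-1}&-\delta\,\kappa\otimes F\kappa\\\delta\,\kappa^{-1}E\otimes\kappa^{-1}&\kappa^{-1}\otimes\kappa-\delta^2\kappa^{-1}E\otimes F\kappa\end{pmatrix}.\tag{9}$$
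The next proof uses the factorisation mechanism of [RS].

**Lemma 2.** If $\ell=\infty$, then $L(a)_+\otimes L(b)_-$ is simple in $\mathcal Z(\mathcal C)$. If $\ell<\infty$, then $D(a,b;m)$ is simple for $a,b\le\ell-1$, and $D(c,d;m)$ has a unique maximal subobject, with quotient $D(c^\flat,d^\flat;m)$.

*Proof.* For $\ell=1$ the underlying module is $L(m)$, which is simple. So assume $\delta\ne0$.

A subobject of $Y_+\otimes Y'_-$ is stable under $\kappa\otimes\kappa$, $\Delta E$, $\Delta F$ and the entries of (9). From $\gamma_{++}$ we get stability under $K\otimes1$ and $1\otimes K$. From $\gamma_{-+}$ and $\gamma_{+-}$ we get $E\otimes1$ and $1\otimes F$. Then $\Delta E$ and $\Delta F$ give $1\otimes E$ and $F\otimes1$. So the subobject is stable under $\mathfrak u\otimes\mathfrak u$. This settles $\ell=\infty$.

For finite $\ell$, (U6) shows that a subobject of $T(c)\otimes\Phi_m\otimes T(d)$ is stable under $\mathfrak u\otimes\mathfrak u$ acting on the two outer factors.

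If $c,d\le\ell-1$, Burnside's theorem shows that it has the form $L(c)\otimes Z\otimes L(d)$ for a subspace $Z\subset\Phi_m$. Tensoring with the duals of $L(c)$ and $L(d)$ and applying the evaluations shows that $Z$ is a submodule. Hence $Z=0$ or $Z=\Phi_m$.

In general, by (U6), the kernel of $D(c,d;m)\to D(c^\flat,d^\flat;m)$ is the $\mathfrak u\otimes\mathfrak u$-radical. A subobject not contained in it maps onto the simple quotient, so it is the whole object by Nakayama's lemma. ∎

**Lemma 3.** Let $a\ge b$, $N=a-b$ and $D=\nabla(a)_+\otimes(\nabla(b)^*)_-$. Then $H(D)(N')=0$ for $N'<N$, and $H(D)(N)$ is spanned by a seed of type $\big(N/2,\,-q^{(a+b+2)/2}\big)$.

*Proof.* We have $H(D)(N')=\operatorname{Hom}(X^{N'}\otimes\nabla(b),\nabla(a))$. The image of a nonzero map contains the socle $L(a)$, so the map is nonzero in weight $a$. Hence this space vanishes for $N'<N$ and has dimension at most one for $N'=N$.

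For $N'=N$ it contains the multiplication map. This corresponds to $u(t)=\sum_itz_i\otimes z^i$, where $(z_i)$ is the monomial basis of $\nabla(b)$ and $(z^i)$ is the dual basis. So $u$ is a seed, and it remains to find its type.

Let $\pi$ be the projection onto the part of $D$ whose second factor has weight $b$. It annihilates the terms of (9) that contain $F$.

Let $N\ge1$ and $\Omega u=xu$. Then $u'=x\gamma u''$ by (5). Evaluate this on $s=v_+^{\otimes(N-1)}$ and take the $v_+$-component:
$$-q\,u(v_-s)=x\big(\gamma_{++}u(sv_-)-q\,\gamma_{+-}u(sv_+)\big).$$
We have $u(v_-s)=q^{N-1}u(sv_-)$. The vector $\pi u(sv_-)$ is nonzero, with first factor $v_+^{N-1}v_-^{b+1}$, so $\gamma_{++}$ acts on it by $q^{N/2-1-b}$. Applying $\pi$ gives $-q^N=xq^{N/2-1-b}$. Hence $x=-q^{(a+b+2)/2}$.

For $N=0$, equation (6) gives $fu=-q^{-1}\gamma_{++}u-q\gamma_{--}u$. Applying $\pi$ gives the eigenvalue $-q^{-b-1}-q^{b+1}$. ∎

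Replacing $q^{1/2}$ by $q^{-1/2}$ leaves $\mathcal M$ and $\mathcal T$ unchanged and exchanges $T_+$ with $T_-$. So, for all $a,b\le\ell-1$ in either order, the lowest nonzero space of $H(L(a)_+\otimes L(b)_-)$ is spanned by a seed of the type that defines $[a+1,b+1]$.

**Proof of Theorem B.** Here $H=I=J$. By Lemmas 1 and 2, the module $H(L(a)_+\otimes L(b)_-)$ is simple. Its seed identifies it with $[a+1,b+1]$. The braided monoidal functor $\mathcal C\boxtimes\mathcal C^{\rm rev}\to\mathcal Z(\mathcal C)\to\mathcal M$ thus sends the simple objects of a semisimple category to pairwise non-isomorphic simple objects. So it is fully faithful.

A balancing is determined by its values on tensor generators, and $\theta=-q^{\pm3/2}$ on $H(X_\pm)$. These are the twists of the standard ribbon structure, in which $\dim X=\beta$. Hence the functor is ribbon, and $[\lambda,\bar\lambda]$ has quantum dimension $[\lambda]_{-q}[\bar\lambda]_{-q}$. ∎

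**From now on $q$ is a root of unity.**

**Proposition 4.** For $a,b\le\ell-1$, one has $S(a,b;n)\cong I(D(a,b;n))$.

*Proof.* The right side is simple by Lemmas 1 and 2. Put $m=\ell(n+2)-a-2$, so that $m\ge\ell-1\ge b$. By (U2) and (U3), $\nabla(m)$ maps onto $L(a+\ell n)$. So $\nabla(m)_+\otimes L(b)_-$ maps onto $D(a,b;n)$.

The seed of Lemma 3 corresponds to the multiplication map $X^{m-b}\otimes L(b)\to\nabla(m)$, which is surjective. Its image in $H(D(a,b;n))$ is therefore nonzero.

The source of the multiplication map has $T(m)$ as a summand, and maps from this source to $\nabla(m)$ form a one-dimensional space. So the multiplication factors through the projective $T(m)$, and the seed factors through the projective $T(m)\otimes L(b)$. Thus $I(D(a,b;n))$ contains a seed of the type that defines $[m+1,b+1]=S(a,b;n)$. ∎

Now let $\ell\ge2$. For tilting $T$, put $\overline H(T)=H(T)/I(T)$, so that $\overline H(T)(T')=\operatorname{Hom}_{\overline{\mathcal T}}(T',T)$. RSOS objects of $\mathcal L$ are the linear presheaves on the semisimple category $\overline{\mathcal T}$. Those with finite-dimensional spaces are therefore exactly the $\overline H(T)$. By (7) and the exactness of $H(T)*-$,
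$$\overline H(T)*\overline H(T')\cong H(T)*\overline H(T')\cong\overline H(T\otimes T'),\tag{10}$$
and similarly on the other side. As in §4, it follows that $\overline H$ identifies $\mathcal Z(\overline{\mathcal T})$, with its product and braiding, with the RSOS objects of $\mathcal M$ that have finite-dimensional spaces.

**Proposition 5.** For $a,b\le\ell-2$, one has $R(a,b)\cong\overline H(L(a)_+\otimes L(b)_-)$.

*Proof.* The centre of a fusion category over $\mathbb C$ is semisimple [EGNO, §9.3]. In $\mathcal Z(\overline{\mathcal T})$,
$$\operatorname{End}(L(a)_+\otimes L(b)_-)\cong\bigoplus_{c\in(a\circ a)\cap(b\circ b)}\operatorname{Hom}(L(c)_+,L(c)_-).$$
Each $c$ here is even. If $c>0$, the double braiding of $L(c)$ with $X$ acts on the summand $L(c-1)$ by $q^{-c-2}$. This is not $1$, since $0<c/2+1<\ell$. So only $c=0$ contributes, and the object is simple.

By symmetry assume $a\ge b$. The seed of Lemma 3 corresponds to a split surjection $X^{a-b}\otimes L(b)\to L(a)$. This map is nonzero in $\overline{\mathcal T}$, so the seed survives in $\overline H(L(a)_+\otimes L(b)_-)$. ∎

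We also need the following observation:
$$W_{k,x}\text{ is not finitely generated over }\mathsf{TL}.\tag{11}$$
Indeed, the dimensions of a finitely generated module are bounded by a finite sum of shifted Catalan numbers, so they are $O(2^NN^{-3/2})$. On the other hand, $d_k(N)$ has order $2^NN^{-1/2}$ for $N\equiv2k \pmod 2$. In particular $W_{k,x}$ is not RSOS.

## 6. Proof of Theorem C

### Part 1

The rule for $R\otimes R$ follows from Proposition 5, equation (10) and (U5). By Proposition 4 each $S(a,b;n)$ is covered, so $R\otimes S=0$ by (7).

By (U4) and (U5), the object $D(a,b;n)\otimes D(a',b';n')$ is the direct sum of the $D(c,d;m)$ over the stated index set. Now apply (8).

### Part 2

Write $D=D(c,d;m)$ and $D^\flat=D(c^\flat,d^\flat;m)$.

Suppose $\max(c,d)\ge\ell-1$. Then $D$ is projective in $\mathcal C$, so $J(D)=I(D)=H(D)$, and this module has a dual. It maps onto the simple module $I(D^\flat)$. If a submodule $B$ has nonzero image there, then $D_B$ maps onto $D^\flat$. Lemma 2 gives $D_B=D$, and Lemma 1 gives $B=H(D)$. So the top is $I(D^\flat)=S(c^\flat,d^\flat;m)$.

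Suppose $c,d\le\ell-2$. By exactness,
$$\operatorname{Ker}(D)\cong H(L(c)_+\otimes L(d)_-)\otimes\operatorname{Ker}((\Phi_m)_+).$$
Take a minimal projective presentation $P_1\to P_0\to\Phi_m$. For $j\le\ell-2$,
$$J(\Phi_m)(L(j))=\operatorname{coker}\big(\operatorname{Hom}(L(j),P_1)\to\operatorname{Hom}(L(j),P_0)\big).$$
By self-duality, the socle of an indecomposable projective is isomorphic to its top. So this cokernel vanishes unless $m=j=0$. For $m\ge1$, the RSOS module $\operatorname{Ker}(\Phi_m)$ is therefore zero, and $J(D)=I(D)=S(c,d;m)$.

For $m=j=0$, we have $\operatorname{Hom}(L(0),P_1)=0$, because $L(0)$ has no self-extensions. The cokernel is then one-dimensional, spanned by the socle inclusion $L(0)\to P_0$. Its composite with $P_0\to L(0)$ is zero. Hence $\operatorname{Ker}(L(0)_+)$ is the image of the nonzero map
$$V=H(L(0)_+)\to H((P_0)_+)\to J(L(0)_+).$$
Being RSOS, this image is a quotient of the simple module $\overline H(L(0)_+)=R(0,0)$, so it equals $R(0,0)$. By (10), $\operatorname{Ker}(D)\cong R(c,d)$. The sequence does not split, because the covered module $J(D)$ has no nonzero RSOS quotient.

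### Part 3

Let $W=W_{k,x}$ with $x\notin\pm q^{k+\mathbb Z}$.

*$W$ is covered.* Let $W^\circ$ be the sum of the images of all $\mathsf{TL}$-maps $H(P)\to W$ with $P$ projective. Then $X*W^\circ$ is covered and $(W/W^\circ)*X$ is RSOS. So $e$ maps $X*W^\circ$ into $W^\circ*X$, and the same argument applies to $e^{-1}$. Thus $W^\circ$ is a $\mathsf{TL}^a$-submodule. It is nonzero because $W$ is not RSOS, and $W$ is simple, so $W^\circ=W$. By (7),
$$W\otimes R(a,b)=0,\qquad W\otimes S(a,b;n)\cong W\otimes J(L(a+\ell n)_+)\otimes H(L(b)_-).\tag{12}$$

*The fundamental product.* For $s\in\mathbb Z$, put $W\langle s\rangle=W_{k+s/2,\,xq^{s/2}}$. The hypothesis on $x$ makes these modules simple and pairwise non-isomorphic. We claim that
$$W\otimes H(X_+)\cong W\langle1\rangle\oplus W\langle-1\rangle.\tag{13}$$
We may assume $k\ge0$. Bending identifies $(W\otimes H(X_+))(N)$ with $W(N+1)$, so the dimensions agree by Pascal's rule. Under this identification, the rotation on $N\ge1$ nodes is $(q^{-1/2}+q^{1/2}c_N^\dagger c_N)\Omega$. On zero nodes, $f$ acts by
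$$c_1(q^{-1/2}+q^{1/2}c_2^\dagger c_2)\Omega c_1^\dagger=q^{-1/2}\Omega+q^{1/2}\Omega^{-1}.$$
For $k>0$, the seed of $W$ therefore gives an embedding $W\langle-1\rangle\to W\otimes H(X_+)$.

Apply this with $W\langle1\rangle$ in place of $W$, and use the self-duality of $H(X_+)$. We get a surjection $W\otimes H(X_+)\to W\langle1\rangle$ for every $k\ge0$.

For $k>0$, the eigenvalues of $\theta$ on $W\langle\pm1\rangle$ have ratio $x^2q^{2k}\ne1$, so the extension splits. For $k=0$, the symmetry $W_{0,x}=W_{0,1/x}$ shows that $W\langle-1\rangle$ is a quotient as well, and the dimension count finishes the proof of (13).

*The general product.* The classes of the $X^N$ span the split Grothendieck group of $\mathcal T$. So (13) gives, for every tilting module $T$,
$$W\otimes H(T_+)\cong\bigoplus_{s\in\operatorname{wt}T}W\langle s\rangle.\tag{14}$$
For arbitrary $Y\in\mathcal C$, the module $W\otimes J(Y_+)$ is a quotient of such a sum. It is therefore a finite sum $\bigoplus_sW\langle s\rangle^{\oplus n_s}$.

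Tensor with $H(L(\ell-1)_+)$ and apply (14) to the projective module $Y\otimes L(\ell-1)$. This gives an identity of Laurent polynomials
$$\Big(\sum_sn_sz^s\Big)\operatorname{ch}L(\ell-1)=\operatorname{ch}Y\cdot\operatorname{ch}L(\ell-1).$$
Hence $\sum_sn_sz^s=\operatorname{ch}Y$. The rule for $H(L(b)_-)$ is (14) with $q^{1/2}$ inverted. Substituting both rules in (12) proves Part 3.

### Part 4

By (9), with (U6) when $\ell\ge2$, the half-braidings of $(\Phi_n)_+$ and $(\Phi_n)_-$ differ by the sign $q^{\ell n}$. So these two objects agree up to $\tau$.

By (U4), every indecomposable tilting module has the form $T(c)\otimes\Phi_n$ with $c\le2\ell-2$. The finite sums of the $\tau^\epsilon D(c,d;m)$ therefore form a rigid monoidal subcategory of $\mathcal Z(\mathcal C)$. It is closed under summands by Lemma 2 and the Krull–Schmidt theorem. The functor $J$ identifies it with $\mathcal Q_1$.

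Every $c\le2\ell-2$ lies in some $a\bullet a'$, so $\mathcal Q_1\subset\mathcal Q$ by Part 1. Together with (7), this gives the stated description of $\mathcal Q$.

A simple object of $\mathcal Z(\overline{\mathcal T})$ gives a simple RSOS module. This module is not standard, by (11). It is not of the form $\tau^\epsilon S(a,b;n)$, since those modules are covered. So it is some $\tau^\epsilon R(a,b)$, and $\mathcal Q_0\simeq\mathcal Z(\overline{\mathcal T})$.

It remains to check the ribbon identity $\theta_{D^*}=(\theta_D)^*$. It holds for any self-dual object with only scalar endomorphisms, which settles $\mathcal Q_0$. For $\mathcal Q_1$, pull $\theta$ back to $\mathcal Z(\mathcal C)$ along $J$. The identity holds for $X_+$, $X_-$ and $\tau L(0)_+$. It passes to tensor products by the balancing axiom, and to sums and quotients by naturality. Every $\tau^\epsilon D(c,d;m)$ is obtained in this way. ∎

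## 7. Proof of Theorem D

### Part 1

The condition $x^2=q^{\pm2k}$ forces $Q_{k,x}$ to be degenerate. For $\tau^\epsilon[\lambda,\bar\lambda]$, it says that $\ell$ divides $\lambda$ or $\bar\lambda$. It therefore selects exactly the $\tau^\epsilon S(a,b;n)$ with $\max(a,b)=\ell-1$. These have duals, by Proposition 4 and Theorem C(2).

By Theorem A(2), it remains to show that no other simple module restricts to some $H(T)$ with $T$ tilting.

* Standard modules are excluded by (11).
* The $R(a,b)$ are excluded because a nonzero $H(T)$ is not RSOS: it is nonzero on the projective cover of $T$.
* Suppose $S(a,b;n)\cong H(T)$ in $\mathcal L$, with $a,b\le\ell-2$. Since this module is covered, $T$ is projective. Evaluating on projectives gives $\operatorname{Hom}(P,T)\cong\operatorname{Hom}(P,D(a,b;n))$, naturally in $P$. Hence $T\cong D(a,b;n)$ in $\mathcal C$. But by (U4) and (U5), $D(a,b;n)$ has the non-projective summand $L(|a-b|+\ell n)$, a contradiction.

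### Part 2

Put $D_n=D(\ell-1,\ell-1;n)\cong D_0\otimes(\Phi_n)_+$. These are pairwise non-isomorphic simple objects of $\mathcal Z(\mathcal C)$. They are projective in $\mathcal C$, and $H(D_n)=[\ell(n+1),\ell]$. In particular,
$$H(D_0)=Q_{0,-q^\ell},\qquad H(D_2)=Q_{\ell,-1}.$$
By (U1),
$$\dim H(D_0)(N)=\sum_{j=0}^{\ell-1}\big(d_j(N)-d_{j+1}(N)\big)=d_0(N)-d_\ell(N).$$
So the Graham–Lehrer submodule $W_{\ell,-1}\subset W_{0,-q^\ell}$ is the maximal submodule. Dividing $W_{0,-q^\ell}$ by the maximal submodule of $W_{\ell,-1}$ gives a non-split extension with submodule $H(D_2)$ and quotient $H(D_0)$.

This extension splits over $\mathsf{TL}$, so it comes from $\mathcal Z(\mathcal T)$. Hence $\operatorname{Ext}^1_{\mathcal Z(\mathcal C)}(D_0,D_2)\ne0$. By rigidity and (U4),
$$\operatorname{Ext}^1(D_n,D_m)\cong\bigoplus_{j\in n\times m}\operatorname{Ext}^1(D_0,D_j),$$
which is nonzero whenever $2\in n\times m$.

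Let $\Gamma$ be the quiver with arrows
$$2\to2',\qquad2\to4',\qquad4\to2',\qquad4\to4',\qquad4\to6'.$$
Its underlying graph is a 4-cycle with one extra edge, so $\Gamma$ is wild. For each arrow $n\to m'$, choose a nonzero class $\xi_{nm}\in\operatorname{Ext}^1(D_n,D_m)$. A representation $\rho=(\rho_{nm}:A_n\to B_m)$ of $\Gamma$ defines an extension
$$0\to\bigoplus_mB_m\otimes D_m\to Y_\rho\to\bigoplus_nA_n\otimes D_n\to0$$
with class $\sum\rho_{nm}\otimes\xi_{nm}$. The object $Y_\rho$ is projective in $\mathcal C$, so it lies in $\mathcal Z(\mathcal T)$.

Suppose that $\rho$ is indecomposable and not simple. Then each map $A_n\to\bigoplus_mB_m$ is injective. The long exact sequence for $\operatorname{Hom}(D_n,-)$ then shows that the displayed subobject is the socle of $Y_\rho$.

For two such representations, every morphism $Y_\rho\to Y_{\rho'}$ therefore induces maps on the end terms. A pair of maps on the end terms arises in this way exactly when it respects the extension classes, that is, when it is a morphism $\rho\to\rho'$. Hence $Y_\rho\cong Y_{\rho'}$ implies $\rho\cong\rho'$. Moreover, $\operatorname{End}Y_\rho\to\operatorname{End}\rho$ is surjective with square-zero kernel, so $Y_\rho$ is indecomposable. ∎
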